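# The heavy-traffic interchange of limits holds for three stations and fails for four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that stable queueing networks converge in heavy traffic to a positive recurrent reflecting Brownian motion. Must their stationary distributions converge? We answer this for static priority networks under the standard hypotheses of the Bramson–Williams limit theorem. With at most three stations the answer is yes, and second moments suffice. With four stations it is no: in a network with Poisson arrivals and exponential services, all stationary mass escapes to infinity. In every dimension, the Dupuis–Williams fluid condition gives the interchange under second moments. We also show that the converse of the Dupuis–Williams theorem fails in dimension four, the smallest possible dimension.

## 1. Introduction

Glynn and Zheng [16] show that convergence of stationary distributions forces convergence of many other quantities attached to a sequence of Markov chains. They take stationary convergence as a hypothesis. For diffusion approximations of queues, one of their motivating examples, verifying it is the *interchange of limits* problem. The limit there is a semimartingale reflecting Brownian motion (SRBM).

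**Previous results.**

- Gamarnik and Zeevi [15] proved the interchange for single-class networks. Budhiraja and Lee [8] reduced the assumptions to second moments.
- For multiclass networks, Gurvich [17] proved it under exponential moments, and Ye and Yao [21] under moments of high order (the seventh, as counted in [7]). Both assume fluid-level state space collapse and stability of the SRBM's fluid paths. They also cover disciplines not treated here.
- Braverman, Dai and Miyazawa [7] treat static priorities with $2+\delta$ moments. They assume stability, steady-state collapse and a "tight" reflection matrix. Dai, Ji and Miyazawa [12] show that the last condition can fail for first-buffer-first-served (FBFS) reentrant lines, and leave that case open.
- Dupuis and Williams [13] proved that stability of the fluid paths implies positive recurrence of the SRBM. The converse holds for $d\le3$ (Bramson, Dai and Harrison [6]) and fails for $d\ge6$ (Bramson [4]).

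**New results.** Theorem B gives what is, to my knowledge, the first counterexample to the interchange of limits in this setting. Theorem A shows that it has the fewest possible stations. Theorem A also proves the interchange under optimal moment assumptions and settles the FBFS case. Theorem C settles the converse of the Dupuis–Williams theorem in the remaining dimensions.

## 2. Setting and theorems

Throughout, $|\cdot|$ is the $\ell^1$ norm.

### Reflecting Brownian motion

Let $Q$ be an invertible $d\times d$ matrix such that $R=Q^{-1}$ is completely-$\mathcal S$. This means that every principal submatrix of $R$ maps some positive vector to a positive vector. It holds if all principal minors of $Q$ are positive. Consider

$$Qz(t)=Qz(0)-bt+B(t)+Y(t),\qquad z\ge0,\qquad \int z_i\,dY_i=0, \tag{1}$$

where $B(0)=Y(0)=0$ and $Y$ is continuous and nondecreasing.

When $B$ is a driftless Brownian motion with nonsingular covariance $\Sigma$, (1) defines the SRBM with drift $-Rb$ and reflection matrix $R$. It is *positive recurrent* if it hits every neighbourhood of $0$ in finite mean time from every starting point. It then has a unique stationary law $\pi_b$.

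Solutions with $B=0$ are *fluid paths*. The Dupuis–Williams condition is:

**(F)** Every fluid path tends to $0$.

We use the following known facts.

**(K1)** The SRBM exists, is unique in law, is Feller and strong Markov, and spends zero time on the boundary [18].

**(K2)** Fluid paths exist from every point. For càdlàg $B$, every solution of (1) satisfies $\mathrm{Osc}(z)+\mathrm{Osc}(Y)\le\kappa\,\mathrm{Osc}(B(t)-bt)$ on every interval, with $\kappa=\kappa(Q)$ [1, 19].

**(K3)** (F) implies positive recurrence [13]. The converse holds for $d\le3$ (see [6, 11] for $d=3$ and [9, 14] for $d\le2$).

Under (F) there is a $T_0$ such that every fluid path satisfies

$$z(t)=0\quad\text{for } t\ge T_0|z(0)|. \tag{2}$$

Indeed, fluid paths are uniformly Lipschitz by (K2). By compactness there is a $T$ such that $|z(0)|\le1$ implies $|z(t)|\le\frac12$ for some $t\in[1,T]$. Scaling and iterating shows that $z$ reaches $0$ by time $2T|z(0)|$. For every $\epsilon>0$, a path started at $0$ has norm at most $\epsilon$ at times spaced between $\epsilon$ and $\epsilon T$ apart, so it stays at $0$.

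### Networks

There are $d$ single-server stations and finitely many classes. The routing matrix $P$ has spectral radius less than $1$. Each station uses a fixed preemptive-resume priority order. Let $L$ consist of the lowest class at each station, and let $H$ consist of the other classes.

Networks are indexed by $r\downarrow0$. They have external arrival rates $\alpha^r\to\alpha$, all with the same support, and mean service times $m^r\to m>0$. Every class has positive total arrival rate. The interarrival, service and routing sequences are independent i.i.d. sequences. Interarrival and service times are rescalings of fixed positive random variables, called the *primitives*, with finite variance. As usual, interarrival times are unbounded and spread out.

Let $M^r=\mathrm{diag}(m^r)$ and let $\mathcal C$ be the station–class incidence matrix. Put $G^r=\mathcal CM^r(I-P')^{-1}$ and $G=\lim G^r$. The loads are $\rho^r=G^r\alpha^r$, and we assume

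$$(\mathbf 1-\rho^r)/r\to b.$$

Let $Q=G_L$ be the matrix of low-priority columns of $G$. We assume that $Q^{-1}$ exists and is completely-$\mathcal S$.

The queue lengths $Z$ and cumulative service allocations $T$ satisfy

$$Z(t)=Z(0)+\alpha^rt-(I-P')(M^r)^{-1}T(t)+\xi(t)\ge0, \tag{3}$$

$$T_k\text{ and } I_k(t):=t-\sum_{l\succeq k}T_l(t)\text{ are nondecreasing},\qquad \int\sum_{l\succeq k}Z_l\,dI_k=0. \tag{4}$$

Here $l\succeq k$ means that $l$ is at the same station as $k$ and has at least its priority. The noise $\xi$ is a linear combination of the centred arrival, service and routing counts.

A *critical fluid solution* solves (3)–(4) with parameters $(\alpha,m)$ and $\xi=0$. Let $\chi(t)$ be the supremum of $|Z_H(t)|$ over such solutions with $|Z(0)|\le1$. The collapse condition is:

**(C)** $\chi(t)\to0$ as $t\to\infty$.

This is the uniform convergence condition of [2, 5]. Indeed, (K2) applied to (5) below makes $Z_L$ converge uniformly. Also, a solution with $Z_H(0)=0$ can be preceded by an arbitrarily long constant solution, so it is constant.

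We use two more known facts.

**(K4)** (Bramson [2], Williams [20]; for priority networks, Bramson and Dai [5].) Assume (C). Suppose that $r(Z^r_L(0),Z^r_H(0))\Rightarrow(Z(0),0)$, and that $r$ times the initial residual times tends to $0$ in probability. Then $rZ^r(\cdot/r^2)\Rightarrow(Z,0)$, where $Z$ is the SRBM (1). We assume that its covariance $\Sigma$ is nonsingular.

**(K5)** Queue lengths and residual interarrival and service times form a strong Markov process $X$ whose bounded sets are petite. It is positive Harris recurrent if some closed bounded set is hit a.s. from every state, and the mean time of the first visit after time $1$ is bounded over starting points in that set [3, 10].

### Results

**Theorem A.** *Assume (C). Assume also either (F), or that $d\le3$ and the SRBM is positive recurrent. Then the networks are positive Harris recurrent for small $r$, and*
$$r\big(Z^r_L(\infty),Z^r_H(\infty)\big)\Rightarrow\pi_b\otimes\delta_0 .$$
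*If the primitives have finite moments of order $p+1$, where $p\ge1$, then moments of order up to $p$ converge. In particular, means always converge.*

The moment assumptions are optimal. Second moments are needed to define $\Sigma$. Already in the M/G/1 queue, a finite $p$th stationary moment requires $p+1$ service moments.

**Corollary.** *Theorem A applies to every FBFS reentrant line with $b>0$.*

**Theorem B.** *There is a four-station, eight-class priority network with deterministic routes, Poisson arrivals and exponential services, together with a heavy-traffic sequence $r_n\downarrow 0$ in which only the arrival rates vary, such that:*

1. *every network in the sequence is positive recurrent;*
2. *(C) holds, and the scaled queue lengths converge as in (K4) to a positive recurrent SRBM with nonsingular covariance;*
3. *$r_n|Z^{r_n}(\infty)|\to\infty$ in probability.*

The example rests on the following family of SRBMs. Let

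$$Q=\begin{pmatrix}1&0&0&5\\1&1&0&0\\1&0&1&0\\0&1&1&1\end{pmatrix},\qquad b(\beta,\gamma)=(5,\ \beta,\ \gamma,\ \beta+1),\qquad 2\le\beta\le\gamma\le\tfrac52 .$$

Every principal minor of $Q$ is $1$, $6$ or $11$, so $Q^{-1}$ is completely-$\mathcal S$.

**Theorem C.** *For this $Q$ and every nonsingular $\Sigma$:*

1. *If $\gamma>5-6/\beta$, then (F) holds.*
2. *If $\gamma=5-6/\beta$ and $2<\beta<12/5$, then $|Z(t)|\to\infty$ with positive probability from every starting point.*
3. *At the endpoint $b^*=(5,2,2,3)$ of this arc, the SRBM is positive recurrent, although it has a nonzero periodic fluid path.*

Adding independent one-dimensional components extends Theorems B and C(3) to every $d\ge4$.

## 3. Proof of Theorem A

By (K3) we may assume (F). We combine Bramson's compactness argument [2] with a Foster–Lyapunov argument in the style of [8, 10]. High moments are avoided by stopping as soon as the noise becomes large. Up to that time the queues obey a deterministic bound.

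**Lemma 1.** *There are constants $\Lambda,C_0\ge1$ and $\delta>0$ such that the following holds for all small $r$ and all $N>0$. Suppose a solution of (3)–(4) on $[0,t]$ has*
$$|Z(0)|\le N,\qquad t\le\Lambda N/r,\qquad \sup_{[0,t]}|\xi|\le\delta N.$$
*Then $|Z(t)|\le C_0N$. If $t=\Lambda N/r$, then $|Z(t)|\le N/2$.*

*Proof.* By scaling, take $N=1$. Multiplying (3) by $G^r$ gives

$$QZ_L(s)=QZ_L(0)-(\mathbf 1-\rho^r)s+\zeta(s)+Y(s), \tag{5}$$

where $Y$ is the vector of station idle times and
$$\zeta(s)=G^r\xi(s)-G_H\big(Z_H(s)-Z_H(0)\big)-(G^r-G)\big(Z(s)-Z(0)\big).$$
This has the form (1). Let $\chi^*=\sup\chi<\infty$, and put
$$c(u)=1+\kappa\big(|b|u+2\|G\|\chi^*\big),\qquad \Lambda=1+T_0c(1),\qquad C_0=c(\Lambda)+\chi^*+1.$$

Suppose the lemma fails for solutions $Z^n$ on $[0,t_n]$ with $r_n\to0$ and $\delta_n\to0$. Let $\tau_n=t_n\wedge\inf\{s:|Z^n(s)|>C_0\}$. Jumps have size at most $2\delta_n$, so $|Z^n|\le C_0+1$ on $[0,\tau_n]$.

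The allocations are 1-Lipschitz. Hence, on any windows of bounded length inside $[0,\tau_n]$, a subsequence converges uniformly to a critical fluid solution. Consider times $s_n\le\tau_n$.

- If $s_n$ is bounded, the windows $[0,s_n]$ give $\limsup|Z_H^n(s_n)|\le\chi^*$.
- If $s_n\to\infty$, the windows $[s_n-u,s_n]$ give $\limsup|Z^n_H(s_n)|\le(C_0+1)\chi(u/(C_0+1))$ for every $u$. Thus $Z_H^n(s_n)\to0$.

Now (5) and (K2) give $|Z^n_L(s)|\le c(r_ns)+o(1)$ uniformly on $[0,\tau_n]$. So $|Z^n(\tau_n)|<C_0$ for large $n$, which forces $\tau_n=t_n$. The first assertion therefore holds, and we must have $t_n=\Lambda/r_n$ and $|Z^n(t_n)|>\frac12$.

On $[1/r_n,\Lambda/r_n]$ we have $Z^n_H\to0$ uniformly, so the oscillation of $\zeta$ there tends to $0$. By (K2), a subsequence of $Z^n_L(u/r_n)$, $1\le u\le\Lambda$, converges uniformly to a fluid path $z$ with $|z(1)|\le c(1)$. By (2), $z(\Lambda)=0$. This is a contradiction. ∎

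**One block.** Fix $p\ge1$ such that the primitives have $p+1$ moments. Choose a concave, nondecreasing, unbounded function $\psi\ge1$ such that $\Phi(x)=x^{p+1}\psi(x)$ is integrable for every primitive. Then
$$\Phi(ax)\le a^2\Phi(x)\quad(a\le1),\qquad \Phi(ax)\le a^{p+2}\Phi(x)\quad(a\ge1).$$

We will choose $\eta\le1$ small and then $K$ large. For a state $x$ with queue vector $z$, set
$$\|x\|=\max\{|z|,\ (\text{largest residual time})/\eta\},\qquad N=N(x)=\|x\|\vee K/r.$$
Starting from $x$, run the process until
$$\sigma=\frac{\Lambda N}r\wedge\inf\{t:|\xi(t)|>\delta N/2\}.$$
Call this block *good* if $\sigma=\Lambda N/r$, and *bad* otherwise.

Consider the first $\lceil CN/r\rceil$ new terms of each interarrival, service and routing sequence, with $C$ large. Suppose all their centred partial sums are at most $\eta N$ in size. Then these terms are not exhausted by time $\Lambda N/r$. Since $T_k(t)\le t$ and the initial residuals are at most $\eta N$, we get $|\xi|\le C'(\eta N+1)$ up to that time, with $C'$ independent of $\eta$.

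Fix $\eta\le\delta/(4C')$. For large $K$, Kolmogorov's inequality gives

$$P_x(\text{bad})\le \frac{C\,N/r}{(\eta N)^2}\le \frac{C''}{K}. \tag{6}$$

The jumps of $\xi$ are bounded by a constant, so Lemma 1 applies on all of $[0,\sigma]$. Thus $|Z|\le C_0N$ during every block, and $|Z(\sigma)|\le N/2$ after a good block.

On a good block, solving (3) for $T$ gives $T_k(\sigma)\ge cN/r-CN>\eta N$ for small $r$. Hence all initial residual times expire during a good block.

Let $v^*$ be the largest interarrival or service time begun during the block. In each sequence, the number of terms begun is at most one more than the renewal count at time $\Lambda N/r$. This bound is a stopping time with mean $O(N/r)$. Bounding the maximum by the sum and using Wald's identity,

$$E_x\Phi(rv^*/\eta)\le C(N/r)r^2\le (C/K)\,\Phi(rN). \tag{7}$$

Write $N'=N(X(\sigma))$. Combining these facts, for large $K$,

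$$E_x\Phi(rN')\le\Phi(K)+\Big(\tfrac14+C_0^{p+2}\tfrac{C''}K+\tfrac CK\Big)\Phi(rN)\le\Phi(K)+\tfrac12\Phi(rN). \tag{8}$$

**Stability.** Let $D=\{x:\Phi(rN(x))\le4\Phi(K)\}$. Outside $D$, (8) is a contraction by the factor $\frac34$, and a block lasts at most $\Lambda\Phi(rN)/r^2$. So the mean hitting time of $D$ is at most $4\Lambda\Phi(rN(x))/r^2$.

For fixed $r$, the quantity $E_x\Phi(rN(X(1)))$ is bounded on $D$. This follows from Wald's identity and the finiteness of all moments of renewal counts. By (K5), the network is positive Harris recurrent.

**Uniform moments.** Start with $\|x\|\le K/r$ and run successive blocks, with sizes $N_j$ and end times $\sigma_j$. By (8), $E\Phi(rN_j)\le2\Phi(K)$.

During block $j$ we have $\|X\|\le N_j^*:=C_0N_j\vee v_j^*/\eta$, and $E\Phi(rN_j^*)\le C$ by (7). Let $\phi(x)=x^p\psi(x)$. The integral of $\phi(r\|X\|)$ over block $j$ is at most $\Lambda r^{-2}\Phi(rN_j^*)$.

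Each block is good with conditional probability at least $\frac12$, so $\liminf\sigma_j/j\ge\Lambda K/(2r^2)$ a.s. The ergodic theorem and Fatou's lemma give

$$E\,\phi\big(r\|X^r(\infty)\|\big)\le C\quad\text{for all small } r. \tag{9}$$

**Identifying the limit.** Start the network in stationarity, and run one block with $N=K'/r$, where $K'\ge K$. By (6) and (9), outside an event of probability $O(1/K')$, all residuals at time $\Lambda K'/r^2$ are at most $v^*$. Finite variance gives $rv^*\to0$ in probability, since $v^*$ is a maximum of $O(r^{-2})$ terms. Letting $K'\to\infty$ shows that $r$ times the stationary residuals tends to $0$ in probability.

The law of large numbers now gives $r\sup_{[0,u/r]}|\xi|\to0$ in probability for each $u$. By compactness, on the event $r|Z^r(0)|\le K'$,
$$r|Z^r_H(u/r)|\le K'\chi(u/K')+o_P(1).$$
Let $u\to\infty$ and then $K'\to\infty$. By stationarity, $rZ_H^r(\infty)\to0$ in probability.

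By (9), the laws of $rZ^r_L(\infty)$ are tight. By (K4), every limit point is stationary for the SRBM, so it equals $\pi_b$. Finally, (9) makes $|rZ^r(\infty)|^p$ uniformly integrable. ∎

*Proof of the Corollary.* Order the stations by their last visit. Then $Q$ is lower triangular with positive diagonal, so $Q^{-1}$ is completely-$\mathcal S$. Once $z_1,\dots,z_{i-1}$ have vanished along a fluid path, $Q_{ii}z_i$ decreases at rate $b_i$ while it is positive. This proves (F).

For (C), suppose that the classes before $k$ have constant levels from some time on. Then class $k$ receives fluid at the external rate $\alpha$. While it is nonempty, its share of the server exceeds $\alpha m_k$ if $k\in H$, and equals $\alpha m_k$ if $k\in L$. So a high class empties in bounded time and stays empty, while a low class stays constant. Induction on $k$ proves (C). ∎

## 4. Proof of Theorem C

The fluid paths spiral along the boundary, as in the three-dimensional example of [1]. First $z_1$ drains while $z_2,z_3$ fill. Then $z_2,z_3$ drain while $z_4$ fills. Finally $z_4$ drains while $z_1$ refills. When $\gamma=5-6/\beta$, a fluid round returns exactly to its starting size $N$, so the noise decides stability.

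At $b^*$, the coordinates $z_2$ and $z_3$ empty at the same fluid time. The refilling of $z_1$ waits for the later of the two, which causes a mean loss of order $\sqrt N$. On the open arc the tie is broken and this loss disappears. Moreover, $z_1$ has zero drift between the two emptying times, and gains order $\sqrt N$ by reflection.

### 4.1 One round, pathwise

As in [6], we cut the path at successive hitting times. Write $f[s,t]=f(t)-f(s)$ and $W=Qz$, so that
$$W_k[s,t]=-b_k(t-s)+B_k[s,t]+Y_k[s,t].$$
We use the following identities, where $\{i,j\}=\{2,3\}$. The last column is the coefficient of $t-s$ in the increment of the right side.

| | Identity | Drift |
|---|---|---|
| I1 | $11z_4=2W_1-W_2-W_3+W_4$ | $-(11-\gamma)$ |
| I2 | $11z_1=W_1+5W_2+5W_3-5W_4$ | $-5\gamma$ |
| I3 | $11z_3=-W_1-5W_2+6W_3+5W_4$ | $-6\gamma$ |
| I4 | $6z_1-5z_j=W_1+5W_i-5W_4$ | $-5(b_i-\beta)$ |
| I5 | $6z_i+5z_j=-W_1+W_i+5W_4$ | $-(b_i+5\beta)$ |
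| I6 | $z_i-5z_4=W_i-W_1$ | $5-b_i$ |
| I7 | $z_4-2z_1=W_4-W_2-W_3$ | $\gamma-1$ |
| I8 | $z_1-5z_2-5z_3=W_1-5W_4$ | $5\beta$ |

Let $B$ be any continuous path satisfying, over the times considered,

$$|B[s,t]|\le\omega+(t-s)/10. \tag{10}$$

The noise in each row is then at most $6\omega+0.6(t-s)$. Every drift except that of I4 has absolute value at least $1$, so it dominates the noise up to $O(\omega)$. The drift in I4 is nonpositive.

A *round* starts at time $0$ with $z_4(0)=0$. Define:

- $t_1$, the first zero of $z_1$;
- $s_i$, the first zero of $z_i$ at or after $t_1$, for $i=2,3$;
- $t_2=s_2\wedge s_3$ and $t_3=s_2\vee s_3$;
- $t_4$, the first zero of $z_4$ at or after $t_3$, which ends the round.

Put $N=z_1(0)$ and $U=B_1+5B_2-5B_4$. The error terms are
$$\omega'=\mathrm{Osc}(B,[t_2,t_3]),\qquad e=\omega+z_2(0)+z_3(0),$$
$$\varepsilon=\omega+z_2(t_3)+z_3(t_3),\qquad \mathcal E=e+\mathrm{Osc}(B,[0,t_4]).$$

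**Lemma 2.** *The following hold for every solution of (1), with absolute implied constants.*

*(a) From any time $t$, the time to the next zero of any given coordinate is $O(|z(t)|+\omega)$. The same bound holds for the remaining length of the round, and for $|z|$ during these periods.*

*(b) $\varepsilon$, $z_1(s_2)$ and $z_1(s_3)$ are $O(\omega+\omega')$, and $z_2(t_4)+z_3(t_4)=O(\varepsilon)$.*

*(c) $5t_1=N+B_1(t_1)+O(\omega)$, and $b_is_i=N+B_i(s_i)-z_1(s_i)+O(e)$ for $i=2,3$.*

*(d) $z_1(t_4)=z_1(t_3)+5\beta(t_4-t_3)+(B_1-5B_4)[t_3,t_4]+O(\varepsilon)$.*

*(e) There is an absolute constant $C_1$ such that, if $N>C_1\mathcal E$,*
$$(\beta+1)t_4=2N-(\gamma-1)t_1+(B_2+B_3)(t_1)+B_4[t_1,t_4]+O(e+\varepsilon).$$

*(f) If $N>C_1\mathcal E$ and $s_3\le s_2$, then $\varepsilon=O(\omega)$ and*
$$6z_1(t_3)=\max_{t_2\le s\le t_3}U[s,t_3]+O(\omega).$$

*Proof.* We use two elementary tools.

- *Excursion bound.* If $z_k[s,t]\le a$ whenever $z_k>0$ on $(s,t)$, then $z_k$ exceeds its initial value by at most $a$. On such intervals $Y_k$ is constant.
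- *Skorokhod's formula.* If a positive multiple of $z_k(t)$ equals $f(t)+Y_k[s_0,t]$, then $Y_k[s_0,t]=\max_{[s_0,t]}f^-$.

While $z_k>0$, (10) gives $0\le W_k(t+u)\le W_k(t)+\omega-u$. So $z_k$ hits zero within time $W_k(t)+\omega$. By (K2), $z$ moves by $O(W_k(t)+\omega)$ meanwhile. Applying this to each stage proves (a).

*The stage $[0,t_1]$.* Here $Y_1$ is constant. In I1, $Y_2$ and $Y_3$ have negative coefficients, so the excursion bound gives $z_4=O(\omega)$. Then I6 and Skorokhod's formula give $Y_i(t_1)=O(\omega)$ for $i=2,3$. Since $Y_i$ is constant on $[t_1,s_i]$,

$$W_i(t)=N-b_it+B_i(t)+O(e)\qquad(0\le t\le s_i). \tag{11}$$

Now $W_1(t_1)=5z_4(t_1)$ and $W_i(s_i)=z_1(s_i)$, which proves (c). Also $W_4(t_1)=W_2(t_1)+W_3(t_1)+O(\omega)$, so

$$W_4(t_1)=2N-(\beta+\gamma)t_1+(B_2+B_3)(t_1)+O(e). \tag{12}$$

*The stage $[t_1,t_2]$.* Here $Y_2$ and $Y_3$ are constant. I2 and the excursion bound give $z_1=O(\omega)$. Then I7 and Skorokhod's formula give $Y_4[t_1,t_2]=O(\omega)$.

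*The stage $[t_2,t_3]$.* Choose $i,j$ with $t_3=s_i$ and $t_2=s_j$. Then $Y_i$ is constant and $z_j(t_2)=0$. Apply the excursion bound to $z_1$ using I4, and to $z_j$ using $z_j=W_j-z_1$. With maxima taken over this stage,
$$\max z_1\le\tfrac56\max z_j+O(\omega+\omega'),\qquad \max z_j\le\max z_1+O(\omega).$$
So both maxima are $O(\omega+\omega')$.

*The stage $[t_3,t_4]$.* Here $Y_4$ is constant. For both choices of $(i,j)$, I5 and the excursion bound give
$$\max z_i\le\tfrac56\max z_j+O(\varepsilon).$$
So $z_2,z_3=O(\varepsilon)$, which completes (b). Then I8 and Skorokhod's formula give $Y_1[t_3,t_4]=O(\varepsilon)$, and (d) follows.

*Proof of (e).* Let $t\in[t_2,t_3]$, with $i,j$ as in that stage. By (c), $t\le N/\beta+O(\mathcal E)$. By (c), (11) and (12),
$$W_4(t)\ge\frac{11-\gamma}5N-(\beta+1)t-O(\mathcal E),\qquad W_i(t)\le N-\beta t+O(\mathcal E).$$
Hence
$$z_4(t)\ge W_4(t)-W_i(t)-z_j(t)\ge\Big(\frac{6-\gamma}5-\frac1\beta\Big)N-O(\mathcal E)\ge\frac N5-O(\mathcal E).$$
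This is positive if $C_1$ is large, and then $Y_4$ is constant on $[t_2,t_4]$. Since $W_4(t_4)=O(\varepsilon)$, the equation for $W_4[t_1,t_4]$ and (12) give (e).

*Proof of (f).* Now $Y_2$ and $Y_4$ are both constant on $[t_2,t_3]$. I3 and the excursion bound give $z_3=O(\omega)$ there, so $\varepsilon=O(\omega)$. With $i=2$, the drift in I4 is zero, so on this stage
$$6z_1(t)=U[t_2,t]+Y_1[t_2,t]+O(\omega).$$
Skorokhod's formula finishes the proof. ∎

### 4.2 Fluid paths

Take $B=0$ and $\omega=0$. By (a) and (b), every fluid path reaches a point $(N,0,0,0)$ within time $O(|z(0)|)$, with $N=O(|z(0)|)$. If $N>0$, parts (c)–(e) show that the next round has

$$t_1=\frac N5,\qquad s_i=\frac N{b_i},\qquad t_4=\frac{(11-\gamma)N}{5(\beta+1)}. \tag{13}$$

It ends at $(gN,0,0,0)$, where
$$g=\frac{\beta(11-\gamma)}{\beta+1}-5=1+\frac{\beta}{\beta+1}\Big(5-\frac6\beta-\gamma\Big).$$

If $g<1$, summing over rounds shows that every path reaches $0$ within time $O(|z(0)|)$. It cannot leave $0$: apply the same bound just after the start of a supposed excursion. This proves Theorem C(1).

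If $g=1$, repeating one round gives a nonzero periodic fluid path.

### 4.3 One random round

From now on $g=1$ and $B$ is Brownian. Constants may depend on $\beta$ and $\Sigma$. Let $\Omega_n$ be the event that
$$|B[s,t]|\le(1+t-s)^{1/2}\log n\qquad\text{for all } 0\le s\le t\le n^2 .$$
Gaussian tail bounds and a union bound show that $P(\Omega_n^c)$ decays faster than every power of $n$.

On $\Omega_n$, (10) holds with $\omega=O(\log^2n)$. By Lemma 2(a), any fixed number of rounds started from size $O(n)$ ends by time $Cn$ on this event. We truncate the corresponding stopping times at $Cn$. By (K2), $E\sup_{t\le Cn}|Z(t)|^4=O(n^4)$. By Cauchy–Schwarz, $\Omega_n^c$ therefore contributes less than any negative power of $n$ to the expectations below.

Define
$$\mathcal A=\{z\ge0:\ z_4=0,\ z_2+z_3\le z_1^{2/5}\}.$$

**Lemma 3.** *Start in $\mathcal A$ with $z_1=N$ large. On $\Omega_N$, the round ends in $\mathcal A$, and $N'=Z_1(t_4)$ satisfies*
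$$N'=N+\sqrt N\,\Xi+O(N^{2/5}),\qquad |N'-N|=O(\sqrt N\log N).$$
*The law of $\Xi$ does not depend on $N$ and has all moments. Its mean $\mu$ is negative at $b^*$ and positive on the open arc.*

*Proof.* We have $e=O(N^{2/5})$ and $\mathcal E=O(\sqrt N\log N)$. By Lemma 2(b), (c) and (e), the times $t_1,s_2,s_3,t_4$ are within $O(\sqrt N\log N)$ of the values in (13). Substituting those values in the arguments of $B$ costs $O(N^{1/3})$.

Below, $\Gamma$ and $\Gamma'$ denote fixed linear combinations of coordinates of $B$ at the deterministic times (13). They are centred Gaussian variables. Since $g=1$, parts (c) and (e) give
$$5\beta t_4=6N+\Gamma+O(N^{2/5}+\varepsilon).$$

*At $b^*$.* Here $t_3-t_2=O(\sqrt N\log N)$, so $\omega'=O(N^{1/3})$. By (b), $\varepsilon$ and both $z_1(s_i)$ are $O(N^{1/3})$. By (c),
$$5\beta t_3=5N+5\max_{i=2,3}B_i(N/2)+O(N^{2/5}).$$
Then (d) gives
$$N'=N+\Gamma'-5\max\{B_2(N/2),B_3(N/2)\}+O(N^{2/5}).$$
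The maximum has mean $\frac12E|(B_2-B_3)(N/2)|$, which is positive.

*On the open arc.* Here $\gamma-\beta=(\beta-2)(3-\beta)/\beta>0$. So $s_3<s_2$ for large $N$, and (f) applies. By (c),
$$5\beta t_3=5N+5B_2(N/\beta)-5z_1(t_3)+O(N^{2/5}).$$
Thus $z_1(t_3)$ enters (d) with total coefficient $6$, and (f) gives
$$N'=N+\Gamma'+\max_{N/\gamma\le s\le N/\beta}U[s,N/\beta]+O(N^{2/5}).$$
This maximum has positive mean, since $U$ is a nondegenerate Brownian motion.

In both cases Brownian scaling gives the stated form. Also $z_2(t_4)+z_3(t_4)=O(N^{1/3})$, so the round ends in $\mathcal A$. ∎

### 4.4 Positive recurrence at $b^*$

Let $V(z)=z_1^2$ on $\mathcal A$ and $V(z)=a|z|^2$ elsewhere, with $a\ge1$ chosen below. Let $n=|z|$ be large.

If $z\in\mathcal A$, let $\tau$ be the truncated end of one round. Lemma 3 gives
$$E_zV(Z(\tau))=z_1^2+2\mu z_1^{3/2}+O(z_1^{7/5}),\qquad \mu<0.$$

If $z\notin\mathcal A$, wait until $z_4=0$, run two rounds, and let $\tau$ be the truncated end time. Work on $\Omega_n$. By (b), the first round ends with $z_2+z_3=O(\sqrt n\log n)$. Since $b_2=b_3$, part (c) gives $|s_2-s_3|=O(\sqrt n\log n)$ in the second round. So that round has $\omega'=O(n^{1/3})$, and it ends with
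$$z_4=0,\qquad z_2+z_3=O(n^{1/3}),\qquad |z|\le C_2n.$$
If $z_1\ge n/4$, this point is in $\mathcal A$. Otherwise its norm is at most $n/2$. With $a=4C_2^2$, both cases give $V(Z(\tau))\le an^2/4$.

Hence, outside a compact ball $D$,
$$E_zV(Z(\tau))\le V(z)-c|z|^{3/2},\qquad \tau\le C|z|.$$
Iterating with the strong Markov property shows that the mean hitting time of $D$ is $O(|z|^2)$.

It remains to reach a given neighbourhood of $0$. Choose $b'$ satisfying (F), by part 1. By (2), (K2) and compactness, there are $T$ and $\delta'>0$ with the following property. If $Z(0)\in D$ and $|B(t)-(b^*-b')t|\le\delta'$ on $[0,T]$, then $Z(T)$ lies in the neighbourhood. This event has a fixed positive probability. Since $E_z|Z(T)|^2$ is bounded on $D$, repeated trials give a finite mean hitting time. This proves Theorem C(3).

### 4.5 Escape on the open arc

Fix a large $N_0$ and let $\mathcal A_0=\mathcal A\cap\{z_1\ge N_0\}$. On $\Omega_N$, a round started in $\mathcal A_0$ at height $N$ satisfies $|Z|\ge c_1N$ throughout. Indeed, Lemma 2(a) gives $N'=O(|Z(t)|+\omega)$ for each $t$ in the round.

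Run successive truncated rounds, with starting heights $N_k$. Kill this chain if a round ends outside $\mathcal A_0$ or violates the lower bound just stated. Put $f=1/z_1$ on $\mathcal A_0$ and $f=1/N_0$ after killing. On $\Omega_N$ the next value of $f$ is at most $1/N'$. So Lemma 3 gives
$$E[\text{next value of }f]\le\frac1N-\mu N^{-3/2}+O(N^{-8/5})\le\frac1N-\frac\mu2N^{-3/2}.$$

Thus $f$ is a nonnegative supermartingale along the chain. From height at least $2N_0$, the chain survives forever with probability at least $\frac12$. On survival, $\sum_kN_k^{-3/2}<\infty$ a.s. Hence $N_k\to\infty$ and $|Z(t)|\to\infty$.

From any starting point the SRBM enters the interior, where it moves as a nondegenerate Brownian motion. So with positive probability it comes within distance $1$ of $(N,0,0,0)$, for any given $N$. There $W_4\le1$. On $\Omega_N$, the coordinate $z_4$ then vanishes after a displacement $O(\log^2N)$. For large $N$, the resulting point is in $\mathcal A$ and has height at least $2N_0$. This proves Theorem C(2). ∎

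## 5. Proof of Theorem B

### The network

The four servers have speeds $c=(16,17,17,35)$. There are four job types, with Poisson arrivals and independent exponential work requirements.

| Type | Route | Mean work at each visit | Critical arrival rate |
|---|---|---|---|
| 1 | $1\to2\to3$ | $1,1,1$ | $1$ |
| 2 | $2\to4$ | $1,1$ | $16$ |
| 3 | $3\to4$ | $1,1$ | $16$ |
| 4 | $4\to1$ | $1,5$ | $3$ |

A job has low priority on its first visit and high priority afterwards. So station $i$ has one low class, with level $z_i$, and one high class, with level $h_i$.

The mean work that a type $j$ job brings to station $i$ is $Q_{ij}$, with $Q$ as in Theorem C. The critical rates $\lambda=(1,16,16,3)$ satisfy $Q\lambda=c$. With arrival rates $\lambda-rQ^{-1}b$, we have $1-\rho_i^r=rb_i/c_i$.

Multiplying row $i$ of (1) by $c_i$ only rescales $Y_i$. Hence the SRBM associated with this network is that of Theorem C. Its covariance is that of the compound Poisson work input:
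$$\Sigma=Q\,\mathrm{diag}(\lambda)\,Q'+\mathrm{diag}\Big(\sum_j\lambda_jQ_{ij}^2\Big).$$
This matrix is positive definite and does not depend on $b$.

### State space collapse

Consider a critical fluid solution of initial size at most $1$. Class $h_2$ receives fluid at rate at most $16$ and is served at rate $17$ while nonempty. So it empties in bounded time and stays empty. After that, the same argument applies to $h_3$. Class $h_4$ receives fluid at rate at most $34$ and is served at rate $35$, so it also empties and stays empty.

From then on, the total work destined for the four stations is
$$z_1+5z_4+5h_1,\qquad z_2+z_1,\qquad z_3+z_1,\qquad z_4+z_2+z_3 .$$
At critical load each of these is nondecreasing, and is constant while its station is nonempty. At almost every time with $h_1>0$:

- $\dot z_1=1$, since the low class at station 1 is not served;
- for $i=2,3$, $\dot z_i=-1$ if $z_i>0$, and $\dot z_i=0$ otherwise;
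- $\dot z_4\ge-\dot z_2-\dot z_3\ge0$;
- therefore $5\dot h_1=-\dot z_1-5\dot z_4\le-1$.

So $h_1$ also empties in bounded time and stays empty. This proves (C).

### Loss of mass

**Lemma 4.** *Let $b$ lie on the open arc of Theorem C(2), and let $b^k\to b$ with each $b^k$ satisfying (F). Then $\pi_{b^k}(D)\to0$ for every compact set $D$.*

*Proof.* Let $\nu$ be a vague subsequential limit, and write $P^b_t$ for the semigroup. Let $f\ge0$ be continuous with compact support. By Girsanov's theorem and uniqueness in law, $P_t^{b^k}f\to P_t^bf$ uniformly. Since $P_t^bf$ is continuous and nonnegative,
$$\nu(P_t^bf)\le\liminf_k\pi_{b^k}(P^b_tf)=\liminf_k\pi_{b^k}(P^{b^k}_tf)=\nu(f).$$
So $\nu P_t^b\le\nu$. These finite measures have equal mass, so $\nu$ is invariant. Theorem C(2) rules out a stationary probability law. Hence $\nu=0$. ∎

Choose $\beta_n\downarrow2$ in $(2,12/5)$. By Theorem C(1) and Lemma 4, we can choose $\gamma_n\le5/2$ with
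$$0<\gamma_n-(5-6/\beta_n)<1/n$$
such that $b^n=b(\beta_n,\gamma_n)$ satisfies (F) and $\pi_{b^n}\{|z|\le n\}<1/n$.

For each fixed $n$, apply Theorem A to the networks with arrival rates $\lambda-rQ^{-1}b^n$. For all small $r$ they are positive recurrent and satisfy
$$P\big(r|Z^r(\infty)|\le n\big)<1/n .$$
Choose such an $r=r_n$, with $r_n\downarrow0$.

The resulting sequence has properties 1 and 3 of Theorem B. Since $b^n\to b^*$, it is a heavy-traffic sequence with parameter $b^*$. By (C) and (K4), it converges to the SRBM at $b^*$, which is positive recurrent by Theorem C(3). This is property 2. ∎
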